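\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{esem}{Example}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Local Class Groups of the Moduli Spaces of Sheaves on K3 and Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the divisor class group of the complete local ring at every point of every moduli space of semistable sheaves on a projective K3 or abelian surface. No assumption is made on the Mukai vector or on the polarization. The group is $\Z/2\Z$ at the singular points of the O'Grady spaces $M_{10}$ and $M_6$, whose $2$-factoriality is due to Perego. As an application, we show that on the moduli spaces of an abelian surface twice a $\Q$-Cartier Weil divisor is always Cartier, except for one configuration with $v^2=6$, where the index is $3$.
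\end{abstract}

\section{Introduction}

Let $S$ be a complex projective K3 or abelian surface with a polarization $H$. Let $M_v$ be the moduli space of $H$-semistable sheaves with Mukai vector $v$, with its reduced structure. If $S$ is abelian and $v^2>0$, let $K_v$ be a fiber of Yoshioka's morphism $a_v:M_v\to S\times\widehat S$.

Weil divisors on these spaces were first studied in the search for symplectic resolutions. Write $v=mw$ with $w$ primitive, and suppose that $w^2>0$ and that $H$ is generic. Kaledin, Lehn and Sorger \cite{KLS} proved that $M_v$ is locally factorial unless $m=w^2=2$. That case contains O'Grady's spaces $M_{10}$ and $M_6$, which are $2$-factorial by \cite{P}. Perego and Rapagnetta \cite{PR} completed the picture for generic $H$: the index of factoriality, i.e.\ the exponent of $\Cl/\Pic$, is $1$ or $2$, and they determine which.

These results assume that $H$ is generic, and they concern Zariski local rings. For other polarizations, terminalizations are studied in \cite{Z} and local models in \cite{AS}. It is also observed in \cite{KLS} that factoriality can be lost on completion. One may then ask for the class groups of all the complete local rings, for all $v$ and $H$. They contain the class groups of the Zariski local rings.

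The answer needs some notation. Let $F=\bigoplus_{i\in I}F_i^{\alpha_i}$ be polystable, with the $F_i$ stable and distinct. On $\Z^I$, with basis $e_i$, consider the form
$$(e_i,e_j)=a_{ij}:=(v(F_i),v(F_j)),$$
and put $p(\beta):=1+\beta^2/2$. Vectors are ordered componentwise. Let $\Sigma$ be the set of $\sigma>0$ such that $(\beta,\sigma-\beta)\geq2$ whenever $0<\beta<\sigma$. By \cite{CB2}, $\alpha$ has a \emph{canonical decomposition} $\alpha=\sum m_t\sigma_t$, with distinct $\sigma_t\in\Sigma$. It is the one which maximizes $\sum m_tp(\sigma_t)$.

Fix $\sigma\in\Sigma$, and restrict the indices to its support. Let $\Lambda_\sigma$ be the lattice of integral linear forms vanishing on $\sigma$. A \emph{cut} of $\sigma$ is a vector $0<\beta<\sigma$, not proportional to $\sigma$, with $(\beta,\sigma-\beta)=2$. We set
$$E(\beta,\gamma):=\sum_{i<j}a_{ij}\sigma_i\sigma_j\Big(\frac{\beta_i}{\sigma_i}-\frac{\beta_j}{\sigma_j}\Big)\Big(\frac{\gamma_i}{\sigma_i}-\frac{\gamma_j}{\sigma_j}\Big),\qquad
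\beta^\vee:=\frac{2E(\beta,\cdot)}{E(\beta,\beta)}.$$
We will see that $\beta^\vee\in\Lambda_\sigma$ for every cut. Define
$$C(\sigma):=\Lambda_\sigma/\langle\beta^\vee:\ \beta\text{ a cut of }\sigma\rangle,$$
with one exception. If $\sigma=2\sigma_0$ with $\sigma_0\in\Sigma$ and $\sigma_0^2=2$, we add a generator $\Delta$ and the relation $2\Delta=\kappa$. Here $\kappa\in\Lambda_\sigma$ is any form congruent to $(\sigma_0,\cdot)$ modulo $2$.

\begin{thm}\label{thm:main}
For all $S$, $H$, $v$ and every point $[F]\in M_v$ we have
$$\Cl(\widehat\OO_{M_v,[F]})\simeq\bigoplus_tC(\sigma_t)\oplus(\Z/2\Z)^{e},$$
where $e$ is the number of $t$ such that $\sigma_t^2=0$ and $m_t\geq2$. Moreover, the locus where a $\Q$-Cartier Weil divisor is not Cartier is empty or of pure codimension $2$, on $M_v$ and on any \'etale cover of it.
\end{thm}

We prove this by computing the class group of every quiver variety with zero parameters. There are two main ingredients. The first is the integral Picard group for a generic stability parameter, including divisible dimension vectors. For indivisible vectors its generation by tautological bundles follows from \cite{MN}, and for framed quivers the rational statement is in \cite{BCS}. The second is the formula $\beta^\vee$ for the relations coming from exceptional divisors. Here we start from the codimension $2$ leaves described in \cite{BS}, and from Namikawa's description of exceptional divisors by monodromy \cite{N}. For quiver varieties the latter is developed in \cite{W,vdK}.

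Theorem \ref{thm:main} allows us to find the exact range of the $2$-factoriality on abelian surfaces. Call \emph{triangle} a polystable sheaf with three stable summands $F_1,F_2,F_3$, each of multiplicity one, such that $v(F_i)^2=0$ and $(v(F_i),v(F_j))=1$ for $i\neq j$. Its Mukai vector has square $6$.

\begin{thm}\label{thm:ab}
Let $S$ be abelian, $v^2>0$ and $H$ arbitrary. Let $M$ be either $M_v$ or $K_v$.
\begin{enumerate}
\item If $M_v$ contains no triangle, then $2D$ is Cartier for every $\Q$-Cartier Weil divisor $D$ on $M$.
\item If $M_v$ contains a triangle, then $3D$ is Cartier for every such $D$, and some such $D$ is not Cartier.
\end{enumerate}
The finite indices of factoriality of these spaces are exactly $1$, $2$ and $3$.
\end{thm}

For non-generic $H$ we do not give a criterion separating the Zariski indices $1$, $2$ and $\infty$.

In section 2 we collect what is needed about the local models. Section 3 deals with their line bundles, and section 4 with the classes of the exceptional divisors. Theorem \ref{thm:main} is proved in section 5 and Theorem \ref{thm:ab} in section 6. Section 7 is an appendix on completions.

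\section{The local structure of $M_v$}

\subsection{Generalities on quiver varieties}

Let $(a_{ij})$ be any symmetric integral matrix with $a_{ij}\geq0$ for $i\neq j$ and $a_{ii}\geq-2$ even. Choose a quiver with $a_{ij}$ arrows between $i$ and $j$, and $1+a_{ii}/2$ loops at $i$. Our form is the opposite of its Cartan form.

Let $\alpha$ have support $I$, and let $R$ be the space of representations on vector spaces $V_i$ of dimension $\alpha_i$. Put $G=\prod GL(V_i)$, and let $\mu:T^*R\to\mathfrak g$ be the moment map. Let $\Lambda$ be the lattice of integral forms vanishing on $\alpha$. For $\theta\in\Lambda_\Q$, a representation is $\theta$-semistable if $\theta\geq0$ on its subrepresentations. We write $M_\theta(\alpha)$ for the reduced GIT quotient of $\mu^{-1}(0)$, and $M^s_\theta(\alpha)$ for its stable locus. We call $\theta$ \emph{generic} if it vanishes on no $0<\beta<\alpha$ outside $\Q\alpha$.

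An integral form $\chi$ gives an equivariant line bundle $L_\chi=\bigotimes\det(V_i)^{\chi(e_i)}$. If $\chi\in\Lambda$ it descends to $M_\theta^s(\alpha)$, and to $M_\theta(\alpha)$ when $\theta$ is generic.

We say that $\alpha\in\Sigma$ is of \emph{O'Grady type} if $\alpha=2\alpha_0$ with $\alpha_0^2=2$. Since the form is even, a vector $0<\beta<\alpha$ proportional to $\alpha$ has $(\beta,\alpha-\beta)=2$ only in this case, and then $\beta=\alpha_0$.

\begin{thm}\label{thm:quiver}(\textbf{Crawley-Boevey}, \textbf{Bellamy--Schedler}) In items 1--4, let $\alpha\in\Sigma$.
\begin{enumerate}
\item The set $\Sigma$ consists of the dimension vectors of the simple representations with $\mu=0$. If $\lambda\in\Lambda_\C$, seen as a central element of $\mathfrak g$, then $\mu^{-1}(\lambda)$ is reduced and irreducible of dimension $2\dim R-\dim G+1$. Its general point is simple.
\item $M_\theta(\alpha)$ is irreducible of dimension $2p(\alpha)$, with symplectic singularities. The points $\bigoplus A_j^{n_j}$, with $A_j$ distinct and stable of given dimensions $\beta_j$, form a symplectic leaf of dimension $2\sum p(\beta_j)$.
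\item At such a point, $M_\theta(\alpha)$ is \'etale locally $M_0(n)$ for the matrix $((\beta_j,\beta_k))$. This is compatible with small variations of $\theta$ and with the bundles $L_\chi$, a form $\chi$ being replaced by $(\chi(\beta_j))_j$. Likewise, at a semisimple point $\mu^{-1}(\lambda)$ is \'etale locally the product of a smooth variety and the zero fiber for $n$.
\item Let $\theta$ be generic and $Y=M_\theta(\alpha)$. If $\alpha$ is not of O'Grady type, $Y$ is locally factorial and smooth in codimension $3$. Otherwise the blow-up $\tY$ of its reduced singular locus is a symplectic resolution with irreducible exceptional divisor. The non-trivial fibers are $\mathbb P^1$ or smooth quadric threefolds.
\item For any $\alpha$ we have $M_0(\alpha)\simeq\prod_t\mathrm{Sym}^{m_t}M_0(\sigma_t)$, and $m_t=1$ if $\sigma_t^2>0$. If $\sigma_t^2=0$, then $M_0(\sigma_t)=\C^2/\Gamma$ for a finite group $\Gamma\subset SL_2$.
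\end{enumerate}
\end{thm}

\proof Item 1 is in \cite{CB1}, item 2 in \cite{BS}, item 3 in \cite{CB3,BS,BC}, item 4 in \cite{BS} (see also \cite{LS}), and item 5 in \cite{CB2}.\endproof

\begin{thm}\label{thm:formal}
The analytic germ of $M_v$ at $[F]$ is isomorphic to that of $M_0(\alpha)$ at $0$. The isomorphism is induced by an $\mathrm{Aut}(F)$-equivariant isomorphism between the deformation space of $F$ and the germ of $\mu^{-1}(0)$.
\end{thm}

\proof This is the consequence of formality \cite{BZ,BMM} given in \cite{AS,D}.\endproof

In particular $M_v$ is normal. An element $\beta\in\Sigma$ has connected support. Applying the definition to $e_i$, we see that there are two possibilities. Either $\beta=e_i$ with $a_{ii}=-2$, and we call $\beta$ \emph{real}, or $(\beta,e_i)\geq0$ for all $i$, and we call $\beta$ \emph{imaginary}.

Splitting a vector into two parts with product at most $1$ does not decrease the sum of the values of $p$. Hence
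\begin{equation}\label{eq:refine}
\text{every }\beta>0\text{ is a sum of vectors }\nu_t\in\Sigma\text{ with }\textstyle\sum p(\nu_t)\geq p(\beta).
\end{equation}

\begin{lem}\label{lem:supp}
Let $\beta\neq\gamma$ be imaginary elements of $\Sigma$.
\begin{enumerate}
\item If $(\beta,\gamma)\leq1$, their supports are disjoint.
\item If $(\beta,\gamma)=2$ and $\gamma^2>0$, then $(\beta,e_i)=0$ for every $i$ in both supports.
\end{enumerate}
\end{lem}

\proof Suppose that one of the items fails, and let $y=\min(\beta,\gamma)>0$. The vectors $\beta-y$ and $\gamma-y$ have disjoint supports, so their product is non-negative. Thus
$$(y,\gamma-y)\leq(\beta,\gamma)-(\beta,y)\leq1.$$
As $\gamma\in\Sigma$, we get $\gamma=y\leq\beta$. In item 1, symmetry gives $\beta=\gamma$. In item 2 we get $(\gamma,\beta-\gamma)\leq0$, contradicting $\beta\in\Sigma$.\endproof

\subsection{Leaves of codimension $2$}

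From here to the end of section 4 we fix $\alpha\in\Sigma$ with support $I$. We put $X=M_0(\alpha)$ and $d_i=(\alpha,e_i)$. If $\alpha$ is the sum of $s\geq2$ vectors $\nu_t>0$, then
\begin{equation}\label{eq:p}
p(\alpha)-1-\sum p(\nu_t)=\frac12\sum\big((\nu_t,\alpha-\nu_t)-2\big)\geq0.
\end{equation}

Let $L$ be a leaf of $X$ of codimension $2$, of type $\alpha=\sum n_j\beta_j$. We call the $\beta_j$ its \emph{components}. By (\ref{eq:p}) we have $(\beta_j,\alpha-\beta_j)=2$, and $n_j=1$ if $\beta_j$ is imaginary. The real components are distinct vectors $e_i$ with $d_i=0$. The graph with $(\beta_j,\beta_k)$ edges between $j\neq k$ is an affine Dynkin diagram, with minimal imaginary root $n$ (\cite{BS}, Theorem 1.20).

Let $Q_L=\bigoplus\Z\varepsilon_j/\Z n$ be the corresponding finite root lattice, with positive definite form $\langle\,,\rangle$. Define
$$\iota:Q_L\otimes\Q\longrightarrow\Q^I/\Q\alpha,\qquad\iota(\varepsilon_j)=\beta_j.$$
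Let $U_L=(\ker\iota)^\perp$, and let $\overline m$ be the orthogonal projection of $m$ to $U_L$. If $\overline m\neq0$, put $m^\vee=2\overline m/\langle\overline m,\overline m\rangle$. Two vertices $j\neq k$ are \emph{twins} if $\beta_j=\beta_k$.

\begin{lem}\label{lem:leaf}
\begin{enumerate}
\item Modulo $\alpha$, the cuts are the non-zero vectors $\iota(m)$, where $m$ is a root of some $Q_L$.
\item The distinct components of $L$ are linearly independent. Hence $\overline m$ is the average of $m$ over the permutations of twins.
\item The lattice $Q_L\cap U_L$ is generated by the $m^\vee$, where $m$ is a root and $\overline m\neq0$.
\end{enumerate}
\end{lem}

\proof If $0\leq m\leq n$ and $\beta=\sum m_j\beta_j$, then $(\beta,\alpha-\beta)=\langle m,m\rangle$, because $m_j(n_j-m_j)=0$ at imaginary vertices. Every root has such a representative. Conversely, let $\beta$ be a cut, and apply (\ref{eq:refine}) to $\beta$ and to $\alpha-\beta$. By (\ref{eq:p}), the resulting decomposition has $\sum p(\nu_t)=p(\alpha)-1$. Choosing distinct simple representations for its imaginary terms, we get a leaf of codimension $2$. This proves item 1.

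In type $\widetilde A_1$ the two components are independent or equal, and items 2 and 3 are clear. In the other types, different imaginary components have disjoint supports by Lemma \ref{lem:supp}. Each of these supports contains a vertex with $d_i>0$, since $(\alpha,\beta_j)=\beta_j^2+2>0$. Such a vertex is not a real component. Item 2 follows.

Item 3 is clear if there are no twins. Twins have $\beta_j^2\leq1$, so $\beta_j^2=0$. They are therefore non-adjacent vertices with the same neighbors, and the diagram is $\widetilde D_r$ with $r\geq3$, where $\widetilde D_3=\widetilde A_3$. Write the roots as $\pm f_a\pm f_b$. There are three cases.
\begin{itemize}
\item If there are one or two pairs of twins, $U_L$ is $f_1^\perp$ or $\{f_1,f_r\}^\perp$. The $m^\vee$ are the vectors $\pm f_a\pm f_b$ and $\pm2f_a$ of $U_L$.
\item If there are three twins, then $r=4$ and $Q_L\cap U_L=A_2$. A non-zero $\overline m$ lies in $A_2^*$ and has square $2$ or $2/3$, so $m^\vee\in A_2$. All roots of $A_2$ occur.
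\item If there are four twins, then $Q_L\cap U_L=\Z c$, where $c$ is the central root, and $m^\vee\in\{\pm c,\pm2c\}$.
\end{itemize}
In each case item 3 holds.\endproof

\section{Line bundles on the local models}

Let $\theta$ be generic and $Y=M_\theta(\alpha)$. If $\alpha$ is not of O'Grady type, put $\tY=Y$. Otherwise let $\ell$ be a general non-trivial fiber of $\tY\to Y$. By item 4 of Theorem \ref{thm:quiver}, all curves contracted by this morphism are numerically proportional to $\ell$. The relative base point free theorem then gives
\begin{equation}\label{eq:ell}
\Pic(Y)=\{D\in\Pic(\tY):D\cdot\ell=0\}.
\end{equation}
The exceptional divisor has degree $-2$ on $\ell$, so $\Pic(Y)$ has index at most $2$ in $\Cl(Y)$.

\subsection{A flat family}

Let $\mathfrak s=\bigoplus\mathfrak{sl}(V_i)$ and
$$Z:=\mu^{-1}(\Lambda_\C)=\{(x,y)\in R\times R^*:\ y\in(\mathfrak s\cdot x)^\perp\}.$$
By item 1 of Theorem \ref{thm:quiver}, $Z$ is a complete intersection, flat over $\Lambda_\C$. Let $R^\circ\subseteq R$ be the set where the stabilizer $\mathfrak s_x$ vanishes. Its preimage $Z^\circ\subseteq Z$ is a vector bundle over it.

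We bound $Z\setminus Z^\circ$ by counting endomorphisms, as in \cite{Kac}. Similar bounds are used in \cite{BS2} to prove factoriality of Hamiltonian reductions.

\begin{lem}\label{lem:Z}
The set $R\setminus R^\circ$ has codimension at least $2$. So does $Z\setminus Z^\circ$, unless $\alpha$ is of O'Grady type. In that case $Z\setminus Z^\circ$ is a proper subset containing exactly one prime divisor.
\end{lem}

\proof Let $W$ be the set of pairs $(x,\xi)$ with $0\neq\xi\in\mathfrak s_x$. Over the locus where $\dim\mathfrak s_x=k>0$, the fibers of $W$ have dimension $k$, and those of $Z$ have dimension $\dim R-\dim\mathfrak s+k$. Hence $Z\setminus Z^\circ$ has codimension $\dim R-\dim W$, and its largest components correspond to those of $W$.

Fix the Jordan type of $\xi$. Suppose it has $r$ eigenvalues, and that the dimension vectors of the generalized eigenspaces span a space of dimension $h$. As $\xi\in\mathfrak s$, the eigenvalues vary in dimension at most $r-h$. Let $\nu_1,\dots,\nu_s$ be the non-zero dimension vectors of the quotients $\ker(\xi-c)^l/\ker(\xi-c)^{l-1}$, for $c\in\C$ and $l\geq1$. Then $s\geq\max(r,2)$. The usual formula for intertwiners of Jordan matrices gives
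$$\dim R^\xi-\dim G_\xi=\sum(p(\nu_t)-1).$$
Since $\dim R-\dim G=p(\alpha)-1$, this part $W'$ of $W$ satisfies
$$\dim R-\dim W'\geq\Big(p(\alpha)-1-\sum p(\nu_t)\Big)+(s-r)+h.$$
By (\ref{eq:p}) the right hand side is at least $1$. It equals $1$ only if $\xi$ is semisimple and all $\nu_t$ are proportional to $\alpha$, with $(\nu_t,\alpha-\nu_t)=2$. Then $\alpha$ is of O'Grady type and $\nu_1=\nu_2=\alpha_0$. In this case $W'$ is irreducible of dimension $\dim R-1$.

Finally, $W\to R\setminus R^\circ$ has fibers of positive dimension, which gives the first assertion.\endproof

We describe the divisor in the O'Grady case. The vector $\alpha_0$ lies in Kac's fundamental region and is not isotropic. Therefore two general representations $x_1,x_2$ of dimension $\alpha_0$ have only scalar endomorphisms \cite{Kac}, and there are no non-zero morphisms between them \cite{S}. It follows that $\Ext^1(x_1,x_2)$ and $\Ext^1(x_2,x_1)$ have dimension $1$.

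The general sums $x=x_1\oplus x_2$ form a smooth irreducible subvariety $R'\subset R$ of codimension $2$. Its preimage in $\mu^{-1}(\lambda)$ is an affine bundle with fiber $\Ext^1(x,x)^*$, and has codimension $1$. Let $\Delta_\lambda$ be its closure. The divisor $\Delta_Z$ of Lemma \ref{lem:Z} is the closure of the preimage of $R'$ in $Z$.

\begin{lem}\label{lem:delta}
Let $\alpha=2\alpha_0$ be of O'Grady type.
\begin{enumerate}
\item $Z$ is smooth at the general point of $\Delta_Z$, and $\Delta_Z$ is not $\Q$-Cartier on the $\theta$-semistable locus $Z^{ss}$.
\item If $\alpha_0\in\Sigma$, the image $\Delta$ of $\Delta_0$ in $Y$ is a Weil divisor which is not Cartier.
\end{enumerate}
\end{lem}

\proof Take $\lambda$ general in item 1, and $\lambda=0$ in item 2. There is a point $z=z_1\oplus z_2\in\mu^{-1}(\lambda)$ over $R'$ with $z_1,z_2$ simple. In item 1 this holds because $\alpha_0$ is primitive, so that $\lambda$ vanishes on no $0<\beta<\alpha_0$. In item 2 it follows from item 1 of Theorem \ref{thm:quiver}. The point $z$ is $\theta$-polystable, and $\Delta_\lambda$ is smooth at $z$.

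Near $z$, the variety $\mu^{-1}(\lambda)$ is \'etale locally the product of a smooth variety and a threefold node. Its singular locus there has codimension $3$, which by flatness gives the first claim. A smooth divisor through a singular point is not Cartier, and the class group of the node is $\Z$. Item 1 follows.

For item 2, the stabilizer of $z$ modulo scalars is $\C^*$. Its non-zero weights on the normal space to the orbit in $\Delta_0$ are those of $\Ext^1(x,x)^*$, namely $1$ and $-1$, once each. By Luna's theorem $\Delta$ is smooth of dimension $9$ at $[z]$. But $[z]$ is a singular point of the $10$-dimensional variety $Y$.\endproof

\subsection{The Picard group of $Y$}

\begin{prop}\label{prop:pic}
The morphism $\Lambda\to\Pic(Y)$, $\chi\mapsto L_\chi$, is an isomorphism.
\end{prop}

\proof By Lemmas \ref{lem:Z} and \ref{lem:delta} and Serre's criterion, $Z$ is normal and irreducible. If a point of $\mu^{-1}(\lambda)$ has a destabilizing subrepresentation of dimension $\beta$, then $\lambda(\beta)=0$ and $\beta\notin\Q\alpha$. So the unstable locus lies over finitely many hyperplanes of $\Lambda_\C$. It contains no fiber, hence it has codimension at least $2$.

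It follows that $Z^\circ\cap Z^{ss}$ has trivial Picard group and only constant units. Its $G/\C^*$-equivariant Picard group is therefore $\Lambda$.

Let $\mathcal Y=Z^{ss}/\!\!/G$. We obtain morphisms $\Lambda\to\Pic(\mathcal Y)\to\Lambda$ whose composition is the identity. A line bundle in the kernel of the second has an invariant rational section on $Z^{ss}$ whose divisor misses $Z^\circ$. This divisor is Cartier, so it vanishes by Lemmas \ref{lem:Z} and \ref{lem:delta}. Thus $\Pic(\mathcal Y)=\Lambda$.

Since $X$ and $Y$ have rational singularities, $H^i(Y,\OO)=0$ for $i>0$. The family $\mathcal Y\to\Lambda_\C$ is flat with central fiber $Y$, and is equivariant for the dilations of $T^*R$. By the graded Nakayama lemma, $H^i(\mathcal Y,\OO)=0$ for $i>0$. The morphisms $\mathcal Y\to Z/\!\!/G$ and $Y\to X$ have the same fiber over the origin. Lemma \ref{lem:app} then gives $\Pic(\mathcal Y)\simeq\Pic(Y)$.\endproof

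\subsection{Restriction to the stable loci}

For any $\theta_0\in\Lambda_\Q$, let $N_\alpha(\theta_0)$ be the kernel of $\Lambda\to\Pic(M^s_{\theta_0}(\alpha))$. Define $\rho_L:\Lambda_\Q\to U_L$ by $\langle\rho_L(\chi),m\rangle=\chi(\iota m)$. This map is surjective. Put $\rho=\bigoplus_L\rho_L$.

\begin{prop}\label{prop:N}
Let $Q_L(\theta_0)\subseteq Q_L$ be generated by the roots $m$ with $\theta_0(\iota m)=0$. Then $\rho$ induces an isomorphism
$$N_\alpha(\theta_0)\simeq\bigoplus_L\big(Q_L(\theta_0)\cap U_L\big).$$
\end{prop}

\proof Choose $\theta$ generic and close to $\theta_0$, so that $M^s_{\theta_0}(\alpha)$ is open in $\tY$. We use item 3 of Theorem \ref{thm:quiver} and the quiver description of Kleinian singularities \cite{Kr}. Transversally to $L$, the morphism $\tY\to X$ is the minimal resolution. Its exceptional curves over a point of $L$ form a system of simple roots of $Q_L$, for which $\theta$ and $\theta_0$ are dominant. The degree of $L_\chi$ on the curve $m$ is $\chi(\iota m)$. The complement of $M^s_{\theta_0}(\alpha)$ in this fiber is the union of the curves with $\theta_0(\iota m)=0$, and these form a basis of $Q_L(\theta_0)$.

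Let $\mathcal D\subseteq\Pic(\tY)$ be generated by the prime divisors missing $M^s_{\theta_0}(\alpha)$. Then $N_\alpha(\theta_0)=\Lambda\cap\mathcal D$. Each of these divisors is exceptional over $X$. On it the symplectic form has rank $\dim X-2$, and is generically pulled back from the image (\cite{K1}, Lemma 2.9). Hence it dominates a leaf $L$ of codimension $2$.

These divisors thus correspond to the monodromy orbits of the above curves. Taking degrees on curves extends $\rho$ to $\Pic(\tY)$, and sends a divisor to minus the sum of its orbit. This identifies $\mathcal D$ with the monodromy invariants in $\bigoplus Q_L(\theta_0)$.

The space $U_L$ is fixed by monodromy, as it comes from global line bundles. It remains to check that an element of $\mathcal D$ with image in $\bigoplus U_L$ lies in $\Lambda$. If $\tY=Y$, this is Proposition \ref{prop:pic}. Otherwise $\ell$ is one of the exceptional curves and $\iota(\ell)=0$, so we conclude by (\ref{eq:ell}).\endproof

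Taking $\theta_0=0$, we see that $\rho:\Lambda_\Q\to\bigoplus U_L$ is surjective. Dually, $\iota$ is injective on $\bigoplus U_L$. So a cut $\beta=\iota(m)$ determines $\overline m$, and there is a unique $\chi_\beta\in N_\alpha(0)$ with $\rho(\chi_\beta)=m^\vee$. It satisfies $\chi_\beta(\beta)=2$.

We say that $\theta_0$ is \emph{general for} $\beta$ if it vanishes on $\beta$, and on no vector between $0$ and $\alpha$ outside $\Q\alpha+\Q\beta$. Lemma \ref{lem:leaf} and Proposition \ref{prop:N} give the following.

\begin{cor}\label{cor:N}
The group $N_\alpha(0)$ is generated by the $\chi_\beta$. The space $N_\alpha(\theta_0)_\Q$ is spanned by the $\chi_\beta$ with $\theta_0(\beta)=0$. It equals $\Q\chi_\beta$ if $\theta_0$ is general for $\beta$.
\end{cor}

\section{The classes of the exceptional divisors}

In this section we show that $\chi_\beta=\beta^\vee$. Expanding the definition of $E$ gives the following identity, which is familiar from Kac's study of the fundamental region:
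\begin{equation}\label{eq:E}
E(\beta,e_i)=d_i\beta_i/\alpha_i-(\beta,e_i).
\end{equation}
For a cut $\beta$ we write $\gamma=\alpha-\beta$, $J=\supp\beta$ and $J'=\supp\gamma$.

\begin{lem}\label{lem:real}
If the cut $\beta$ is a real element of $\Sigma$, then $\chi_\beta=\beta^\vee$.
\end{lem}

\proof We have $\beta=e_i$ and $d_i=0$. Let $\theta_0$ be general for $\beta$. A $\theta_0$-stable representation has no subrepresentation or quotient of dimension $e_i$. So the complex
$$0\to V_i\to\bigoplus_{j\neq i}V_j^{a_{ij}}\to V_i\to0$$
is exact at both ends. It is exact in the middle because $d_i=0$. Taking determinants, $E(\beta,\cdot)=-(e_i,\cdot)$ lies in $N_\alpha(\theta_0)$. We conclude by Corollary \ref{cor:N}.\endproof

\begin{lem}\label{lem:ruled}
Let $\beta$ be a cut with $\beta,\gamma\in\Sigma$, and let $\theta_0$ be general for $\beta$. Then
$$\big(\chi_\beta-(\gamma,\cdot)\big)_{|J}\in N_\beta(\theta_0)_\Q,\qquad
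\big(\chi_\beta+(\beta,\cdot)\big)_{|J'}\in N_\gamma(\theta_0)_\Q.$$
\end{lem}

\proof Take $\theta$ generic and close to $\theta_0$, with $\theta(\beta)>0$. Let $T\subset M_{\theta_0}(\alpha)$ be the leaf of sums $A'\oplus A''$ of stable representations of dimensions $\beta$ and $\gamma$. Along $T$, the variety $Y$ resolves a transversal $A_1$ singularity. The preimage $P$ of $T$ is a smooth divisor, parameterizing the non-split extensions of $A''$ by $A'$.

By Corollary \ref{cor:N}, the closure of $P$ has class $c\chi_\beta$ for some $c\in\Q$. Since $Y$ and $T$ are symplectic, adjunction gives $\OO(P)_{|P}=\omega_{P/T}$.

We compute equivariantly over the product of the two varieties of stable representations. There $P$ is the bundle of lines in the rank $2$ bundle $\mathcal E=\Ext^1(A'',A')$. This bundle is the only cohomology of the standard complex
$$\bigoplus_i\Hom(V_i'',V_i')\to\bigoplus_{i\to j}\Hom(V_i'',V_j')\to\bigoplus_i\Hom(V_i'',V_i'),$$
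where the middle sum is over the arrows of the doubled quiver. Hence $\det\mathcal E=L_{(\gamma,\cdot)}\boxtimes L_{-(\beta,\cdot)}$.

In the universal extension, $V_i$ is an extension of $V_i''$ by $V_i'\otimes\OO(1)$. So $L_\chi$ restricts to $\OO(\chi(\beta))\otimes(L_\chi\boxtimes L_\chi)$. We compare this with $\omega_{P/T}=\OO(-2)\otimes\det\mathcal E^{-1}$. The degree on a fiber gives $c=-1$. Restricting to the two factors gives the statement.\endproof

We call a cut $\beta$ \emph{good} if $\beta$ is an imaginary element of $\Sigma$ and $(\beta,e_i)=0$ for all $i\in J\cap J'$. Then $J'\not\subseteq J$, because $(\beta,\gamma)=2$.

\begin{lem}\label{lem:good}
If $\beta$ is a good cut, then $\chi_\beta=\beta^\vee$.
\end{lem}

\proof By (\ref{eq:E}), it is enough to find an integer $k\geq1$ such that $\alpha_i=k\beta_i$ whenever $i\in J$ and $d_i\neq0$, and such that
$$\chi_\beta(e_i)=\begin{cases}d_i-k(\beta,e_i)&\text{if }i\in J,\\-k(\beta,e_i)&\text{if }i\notin J.\end{cases}$$
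We argue by induction on $\sum\alpha_i$, for all quivers at once. Let $\theta_0$ be general for $\beta$.

\textit{Step 1}. Add a large even integer to $a_{ij}$ for all $i,j\notin J$. Then $\alpha$ stays in $\Sigma$ and $\beta$ stays a good cut. The form $(\beta,\cdot)$ and the $d_i$ with $i\in J$ do not change. The old variety $M^s_{\theta_0}(\alpha)$ embeds in the new one, by setting the new arrows equal to zero. So the new line $N_\alpha(\theta_0)_\Q$ is contained in the old one, and $\chi_\beta$ does not change either.

We may therefore assume that $(z,\gamma-z)>2$ whenever $0<z<\gamma$ and neither $z$ nor $\gamma-z$ is supported in $J$. If $z$ is supported in $J$, then $(z,\beta)=0$, so $(z,\gamma-z)=(z,\alpha-z)\geq2$. Thus $\gamma\in\Sigma$, and Lemma \ref{lem:ruled} applies.

\textit{Step 2}. A vector of $\Q\alpha+\Q\beta$ supported in $J$ is a multiple of $\beta$. So $\theta_0$ vanishes on no cut of $\beta$, and $N_\beta(\theta_0)=0$. By Lemma \ref{lem:ruled},
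$$\chi_\beta(e_i)=d_i-(\beta,e_i)\quad\text{for }i\in J.$$
Suppose that $\theta_0$ vanishes on no cut of $\gamma$. Then also $\chi_\beta(e_i)=-(\beta,e_i)$ for $i\in J'$. In particular $d_i=0$ on $J\cap J'$, and $k=1$ works.

\textit{Step 3}. Suppose that $\theta_0$ vanishes on a cut $z$ of $\gamma$. By Step 1 we may take $z$ supported in $J$, so $z=s\beta$ with $s>0$. Then $J\subseteq J'$, the form $(\beta,\cdot)$ vanishes on $J$, and $2=(z,\gamma-z)=2s$. So $\beta$ is a good cut of $\gamma$, and $(\gamma,e_i)=d_i$ on $J$.

Let $\chi'_\beta$ and $k'$ be the form and the integer attached to this cut by induction. By Lemma \ref{lem:ruled}, $\chi_\beta+(\beta,\cdot)$ is a multiple of $\chi_\beta'$. Evaluating at $\beta$ shows that the two are equal. Hence $k=k'+1$ works.\endproof

\begin{lem}\label{lem:most}
Let $L$ be a leaf of codimension $2$ with $U_L\neq0$. Then all its imaginary components, except at most one, are good cuts.
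\end{lem}

\proof The components are cuts by item 2 of Lemma \ref{lem:leaf}. An isotropic one is good, since $(\beta,\cdot)$ vanishes on its support. So we may assume that there are at least two components of positive square. In type $\widetilde A_1$ both are good, by item 2 of Lemma \ref{lem:supp}.

In the other types, suppose that a component $\beta$ is not good. Then $\beta$ has no twin, and the other imaginary components have supports disjoint from $J$. Hence there is a real component $e_i$ with $i\in J$ and $(\beta,e_i)>0$.

The diagram stays connected when $\beta$ is removed. Take in it a simple path from $e_i$ to another imaginary component. Let $\beta'$ be the first vertex on the path whose support is disjoint from $J$. It is preceded by some $e_l$ with $l\in J$, so $(\beta,\beta')\geq(e_l,\beta')>0$.

The path from $e_i$ to $\beta'$, together with $\beta$, is then a cycle, hence the whole diagram. So $\beta'$ is the only other imaginary component. Its support is disjoint from that of $\alpha-\beta'$, so it is good.\endproof

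\begin{prop}\label{prop:coroot}
For every cut $\beta$ we have $\chi_\beta=\beta^\vee$.
\end{prop}

\proof Fix $L$ with $U_L\neq0$. Let $\psi:U_L\to N_\alpha(0)_\Q$ be the restriction of the inverse of $\rho$. It is enough to show that $\psi(u)=cE(\iota u,\cdot)$ for a constant $c$.

By Lemma \ref{lem:most}, we can remove a vertex with $n_j=1$ so that all remaining components are real or good. They form a connected diagram and give a basis of $Q_L$. By Lemmas \ref{lem:real} and \ref{lem:good}, each of them satisfies $\psi(\overline\varepsilon_j)=c_jE(\beta_j,\cdot)$ for some $c_j$. If $j$ and $k$ are adjacent, then
$$c_jE(\beta_j,\beta_k)=\langle\overline\varepsilon_j,\overline\varepsilon_k\rangle=c_kE(\beta_j,\beta_k).$$
The middle term is $-(\beta_j,\beta_k)\neq0$, since twins have the same neighbors. So all the $c_j$ are equal.\endproof

\section{The local class groups of $M_v$}

\begin{thm}\label{thm:cl}
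If $\alpha\in\Sigma$, then $\Cl(M_0(\alpha))\simeq C(\alpha)$. A torsion class which is Cartier at the generic point of each leaf of codimension $2$ is trivial.
\end{thm}

\proof The group $\Cl(X)=\Pic(M_0^s(\alpha))$ is the quotient of $\Pic(\tY)$ by the exceptional divisors. By Corollary \ref{cor:N} and Proposition \ref{prop:coroot}, the kernel of $\Lambda\to\Cl(X)$ is generated by the $\beta^\vee$. If $\alpha$ is not of O'Grady type, this map is surjective by Proposition \ref{prop:pic}.

Suppose now that $\alpha=2\alpha_0$ is of O'Grady type. Let $B$ be the exceptional divisor of $\tY\to Y$, and let $L$ be the leaf it dominates.

\textit{Case 1}: $\alpha_0\notin\Sigma$. As $\iota(\ell)=0$, the vector $\alpha_0$ is a sum of components of $L$. So $L$ is not of type $\widetilde A_1$. By linear independence, each vector occurs among the components with even total multiplicity. Hence the vertices with $n_j=1$ form two pairs of twins, or four twins.

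In the notation of Lemma \ref{lem:leaf}, the roots in $\ker\iota$ are $\pm f_1\pm f_r$, or the six roots of $D_4$ orthogonal to $c$. So in the Dynkin diagram the curves of $B$ are two or three end vertices with a common neighbor. The exceptional divisor swept out by that neighbor has degree $1$ on $\ell$. By (\ref{eq:ell}), $\Lambda\to\Cl(X)$ is again surjective.

\textit{Case 2}: $\alpha_0\in\Sigma$. Now $L$ is the leaf $\alpha_0+\alpha_0$, of type $\widetilde A_1$. The other exceptional divisors have degree $0$ on $\ell$, so they lie in $\Lambda$ and generate $N_\alpha(0)$. By Lemma \ref{lem:delta}, $\Cl(Y)$ is generated by $\Lambda$ and $\Delta\notin\Lambda$, with $2\Delta=\kappa\in\Lambda$. We have to find $\kappa$ modulo $2$.

On $\tY$ we have $L_\kappa=2\widetilde\Delta+kB$, where $\widetilde\Delta$ is the proper transform. The integer $k$ is odd, since otherwise $\Delta$ would be Cartier by (\ref{eq:ell}).

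Fix a $\theta$-stable $A''$ of dimension $\alpha_0$. Let $A'$ vary in the variety $T$ of $\theta$-stable representations of dimension $\alpha_0$ not isomorphic to $A''$. The normal cone to the singular locus of $Y$ at $A'\oplus A''$ is the cone of nilpotent endomorphisms of $\mathcal E=\Ext^1(A'',A')$. So $B$ pulls back to $\mathbb P(\mathcal E)$, and by adjunction $\OO(B)$ pulls back to $\OO(-2)\otimes\det\mathcal E^{-1}$.

It follows that $L_\kappa$ and $\det\mathcal E=L_{(\alpha_0,\cdot)}$ agree modulo $2$ in the equivariant Picard group of $T$. This group is $\Hom(\Z^I,\Z)$, by Proposition \ref{prop:pic} applied to the primitive vector $\alpha_0$. Thus $\kappa\equiv(\alpha_0,\cdot)$ modulo $2$.

For the last assertion, pull the class back to $\tY$ as a $\Q$-divisor. It has integral coefficients, since every exceptional divisor dominates a leaf of codimension $2$. It is then a torsion element of $\Pic(\tY)$. This group is free, by Proposition \ref{prop:pic} and (\ref{eq:ell}).\endproof

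\proof[Proof of Theorem \ref{thm:main}] By Theorem \ref{thm:formal}, item 5 of Theorem \ref{thm:quiver} and Corollary \ref{cor:app},
$$\Cl(\widehat\OO_{M_v,[F]})\simeq\Cl(M_0(\alpha))\simeq\bigoplus_t\Cl(\mathrm{Sym}^{m_t}M_0(\sigma_t)).$$
If $m_t=1$ or $\sigma_t$ is real, the summand is $C(\sigma_t)$. Otherwise the factor is $\C^{2m_t}/(\Gamma\wr\mathfrak S_{m_t})$, and the group contains no pseudo-reflection. The class group is then the group of characters of $\Gamma\wr\mathfrak S_{m_t}$, namely $\Cl(\C^2/\Gamma)\oplus\Z/2\Z=C(\sigma_t)\oplus\Z/2\Z$. This gives the formula.

The group $\Gamma\wr\mathfrak S_{m_t}$ is generated by elements fixing a subspace of codimension $2$. So the last assertion of Theorem \ref{thm:cl} holds for every factor, and hence for $M_0(\alpha)$. The closure of each leaf contains the origin, and being Cartier can be checked after completion. Therefore a $\Q$-Cartier Weil divisor which is Cartier in codimension $2$ near a point is Cartier at that point.\endproof

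\begin{cor}
Let $v=mw$ with $w$ primitive and $w^2>0$. Suppose that $F$ has $k$ distinct stable summands, with Mukai vectors in $\Z w$, as happens for generic $H$. Then $\Cl(\widehat\OO_{M_v,[F]})$ is $\Z/2\Z$ if $m=w^2=2$ and $F$ is not stable. In all other cases it is $\Z^{k-1}$.
\end{cor}

\proof For $0<\beta<\alpha$ we have $(\beta,\alpha-\beta)=l(m-l)w^2$ with $0<l<m$. So $\alpha\in\Sigma$, and $C(\alpha)=\Lambda_\alpha$ unless $m=w^2=2$ and $F$ is not stable. In that case either $\alpha=(1,1)$ and $e_1^\vee=(2,-2)$, or $\alpha=(2)$ and $C(\alpha)$ is generated by $\Delta$ with $2\Delta=0$.\endproof

\section{The $2$-factoriality on abelian surfaces}

From now on $S$ is abelian and $v^2>0$. The group $S\times\widehat S$ acts on $M_v$ by translations and twists, and $a_v$ is equivariant with respect to an isogeny (\cite{Y}, section 4). So the action has finite stabilizers, and $K_v\times S\times\widehat S\to M_v$ is a finite \'etale cover. By Corollary \ref{cor:app}, restriction identifies the class groups of the complete local rings of $M_v$ and of $K_v$. In particular, Theorem \ref{thm:main} also applies to $M_6$.

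We use three facts.
\begin{itemize}
\item[(a)] Consider the stable sheaves with the same reduced Hilbert polynomial as $v$. Their Mukai vectors have non-negative squares and products. By the Hodge index theorem they lie in a space of signature $(1,k)$. So two of them are orthogonal only if they are isotropic and proportional.
\item[(b)] If a moduli space of sheaves on $S$ has a connected component made of stable sheaves, then it is connected (\cite{KLS}, Theorem 4.1).
\item[(c)] If $w,w'$ are isotropic vectors as in (a) with $(w,w')=1$, no stable sheaf has Mukai vector $w+w'$. Indeed, its orbit would be compact of dimension $4$, hence a connected component of $M_{w+w'}$. This contradicts (b), as $M_{w+w'}$ contains direct sums.
\end{itemize}

\begin{lem}\label{lem:ab}
Let $T$ be a component of codimension $2$ of the singular locus of $M_v$, whose transversal singularity is not $A_1$. Then either $T$ contains a triangle, or it contains a point whose complete local ring has class group $\Z/2\Z$.
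\end{lem}

\proof Consider the local model at a general point $[F]\in T$. There are no real vectors, and the diagonals of symmetric powers give only $A_1$ singularities. So for some term $\sigma$ of the canonical decomposition, the origin of $M_0(\sigma)$ lies on a leaf of codimension $2$. Its components are vectors $e_i$, all imaginary. Hence all $n_j$ equal $1$, and the diagram is a cycle of length $r\geq3$. Let $F_1,\dots,F_r$ be the corresponding summands, in cyclic order, with Mukai vectors $u_1,\dots,u_r$.

If $r\geq5$, then by (a) both $u_3$ and $u_4$ are proportional to the isotropic vector $u_1$. This contradicts $(u_3,u_4)=1$. If $r=4$, then (a) shows that all $u_j$ are isotropic, with $u_3=u_1$ and $u_4=u_2$.

If $r=3$, then $u_j^2u_k^2\leq1$ for $j\neq k$, so we may assume $u_1^2=u_2^2=0$. The vector $u_3-u_1-u_2$ is orthogonal to $u_1+u_2$ and has square $u_3^2-2$. It is non-zero by (c), so its square is negative and $u_3^2=0$.

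For $r=3$ or $4$, (a) gives $(\sigma,e_i)\geq2$ for all $i\in I$. Another term $\sigma'$ of the canonical decomposition would then satisfy $p(\sigma+\sigma')>p(\sigma)+p(\sigma')$. By (\ref{eq:refine}) this contradicts maximality. So $\alpha=\sigma$, and if $r=3$ then $F$ is a triangle.

Let $r=4$. The vectors $u_1$ and $u_2$ are primitive and isotropic. By (a) and (b), $M_{u_1}$ and $M_{u_2}$ are connected surfaces made of stable sheaves. Hence $T$ contains $F_1^2\oplus F_2^2$. At this point $a_{11}=a_{22}=0$, $a_{12}=1$ and $\alpha=(2,2)\in\Sigma$, while $(1,1)\notin\Sigma$. The lattice $\Lambda_\alpha$ is generated by $(1,-1)$, and the cuts give $\beta^\vee=\pm(2,-2)$. So $C(\alpha)=\Z/2\Z$.\endproof

\proof[Proof of Theorem \ref{thm:ab}] For item 1, it is enough to consider a $\Q$-Cartier Weil divisor $D$ on a finite \'etale cover of $M_v$. Suppose that $2D$ is not Cartier. By Theorem \ref{thm:main}, it fails to be Cartier at every point of some component of codimension $2$ of the singular locus. The transversal singularity there is not $A_1$. This component maps onto some $T$ as in Lemma \ref{lem:ab}, so it contains a point with class group $\Z/2\Z$. This is a contradiction.

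For item 2, let $w_1,w_2,w_3$ be the Mukai vectors of the summands of a triangle. They are primitive and linearly independent. Let $u$ be the Mukai vector of a stable factor of a strictly semistable sheaf in $M_v$. By (a), either $u=w_j$ for some $j$ and $(u,v)=2$, or $(u,v)\geq3$. These numbers add up to $6$ over the factors. The partition $2+4$ is excluded by (c). Two kinds of points remain.
\begin{itemize}
\item The factors have Mukai vectors $w_1,w_2,w_3$. The class group is the quotient of $\{\chi\in\Z^3:\sum\chi_j=0\}$ by the permutations of $(2,-1,-1)$, which is $\Z/3\Z$.
\item There are two factors, with $(u,v)=(u',v)=3$. Then $(u,w_j)=(u',w_j)=1$ for all $j$. As $6u^2\leq9$, the vector $u$ is isotropic, and so is $u'$. Hence $(u,u')=3$, and the class group is $\Z$.
\end{itemize}
So $3D$ is Cartier whenever $D$ is $\Q$-Cartier.

At all these points $\alpha\in\Sigma$, so the stable locus has complement of codimension at least $2$. Le Potier's determinant construction (\cite{HL}, Chapter 8) attaches a line bundle on the stable locus to $w_1-w_2\in v^\perp$. By Theorem \ref{thm:formal}, its local class at $[F]$ is given by the character of $\mathrm{Aut}(F)$ on its fiber. Up to sign, this is the form $e_i\mapsto(w_1-w_2,v(F_i))$. At points of the second kind it vanishes. At points of the first kind it is $(-1,1,0)$, which generates $\Z/3\Z$. We thus get a $\Q$-Cartier Weil divisor which is not Cartier. The same holds for its restriction to $K_v$, since $K_v$ meets every orbit.

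The index $1$ occurs for smooth moduli spaces, and the index $2$ for $M_6$ by \cite{P}. The index $3$ occurs in the example below.\endproof

\begin{esem}
Let $S=C\times C$, where $C$ is an elliptic curve without complex multiplication. The two axes $C_1,C_2$ and the diagonal $C_3$ form a basis of $NS(S)$. Let $H=C_1+C_2+C_3$ and $v=(0,H,3)$. Line bundles of degree $1$ on the three curves form a triangle. A point of the second kind would give a class of degree $1$ on each $C_j$. This class would be $H/2$, which is not integral. So $M_v$ and $K_v$ are $\Q$-factorial, of index exactly $3$.
\end{esem}

\section{Appendix: Line bundles on cones}

We prove here the standard comparison results used above. A \emph{cone} is the spectrum $X$ of a finitely generated graded domain $A=\bigoplus_{n\geq0}A_n$ with $A_0=\C$. The linearization argument is that of Vologodsky's appendix to \cite{K2}.

\begin{lem}\label{lem:app}
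Let $Y\to X$ be a projective $\C^*$-equivariant morphism from a normal variety to a cone, with $H^1(Y,\OO)=H^2(Y,\OO)=0$. Let $Y_0$ be the fiber over the vertex, and $\widehat Y=Y\times_X\mathrm{Spec}\,\widehat\OO_{X,0}$. Then $H^1(Y_0,\Z)=0$ and
$$\Pic(Y)\simeq\Pic(\widehat Y)\simeq H^2(Y_0,\Z).$$
\end{lem}

\proof Let $Y_n\subset Y$ be defined by $A_{>n}$. By the theorem on formal functions, the inverse systems of finite-dimensional spaces $H^i(Y_n,\OO)$ are essentially zero for $i=1,2$. The exponential sequences give $H^1(Y_0,\Z)=0$ and $\varprojlim\Pic(Y_n)=H^2(Y_0,\Z)$. By Grothendieck's existence theorem this limit is $\Pic(\widehat Y)$. This part works equally well with the powers of the maximal ideal, so it does not need the grading.

The fiber $Y_0$ is connected, as $H^0(Y,\OO)$ is a graded domain finite over $A$. Every non-empty closed invariant subset of $Y$ meets $Y_0$. A line bundle on $Y$ is linearizable, since $Y$ is normal. If it is trivial on $\widehat Y$, it has a homogeneous section without zeros on $Y_0$, hence without zeros. This gives injectivity.

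Now let $\mathcal L\in\Pic(\widehat Y)$. Its class is determined by $c_1$, so it is fixed by $\C^*$. The automorphisms of $\mathcal L_{|Y_n}$ covering elements of $\C^*$ form a connected solvable algebraic group. These groups form a Mittag-Leffler system, so we can choose compatible maximal tori. This linearizes $\mathcal L$. The sum of the weight spaces in $\bigoplus_kH^0(\widehat Y,\mathcal L(k))$ defines an equivariant coherent sheaf on $Y$ extending $\mathcal L$. It is invertible along $Y_0$, hence everywhere.\endproof

\begin{cor}\label{cor:app}
Let $X,X'$ be cones with rational singularities. Then $\Cl(X)\simeq\Cl(\widehat\OO_{X,0})$ and $\Cl(X\times X')\simeq\Cl(X)\oplus\Cl(X')$. Moreover, if $\widehat\OO$ is the complete local ring of a variety at a rational singularity, then $\Cl(\widehat\OO)\simeq\Cl(\widehat\OO[[t]])$.
\end{cor}

\proof Take an equivariant resolution $Y\to X$ with smooth exceptional prime divisors. Each of them has connected fiber over the vertex, so it stays irreducible in $\widehat Y$. By Lemma \ref{lem:app}, both $\Cl(X)$ and $\Cl(\widehat\OO_{X,0})$ are the quotient of $H^2(Y_0,\Z)$ by the classes of these divisors. The statement on products follows from the K\"unneth formula. For the last statement, note that adding a smooth factor changes neither the fiber of a resolution nor the classes of its exceptional divisors.\endproof

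\end{document}
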